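\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Symm}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\con}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Topologies for the Weyl Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

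\begin{document}
\maketitle

\begin{abstract}
A continuous bilinear form on a locally convex space $V$ determines a star
product on the symmetric algebra of $V$. This product is known to be
continuous for a topology built from projective tensor powers and, if $V$ is
a projective limit of Hilbert spaces, for a Hilbert tensor topology which
cannot be improved. For every real $V$ we construct a functorial topology
for which all these star products are continuous and entire in the
deformation parameter. It is strictly coarser than the projective one unless
$V$ is nuclear, and it reproduces the Hilbert case. We then determine when a
coarsest topology exists. For a normed space this happens iff every bounded
bilinear form factors through a Hilbert space. For an arbitrary locally
convex space the same criterion holds after adding a factor $\ell^2$. As
examples, an infinite-dimensional $L^p$-space has an optimal Weyl algebra
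iff $p\ge2$, and a strongly symplectic Banach space has one iff it is
isomorphic to a Hilbert space.
\end{abstract}

\tableofcontents

\section{Introduction}

The canonical commutation relations over a vector space $V$ can be realized
on the symmetric algebra $\Sym^\bullet(V)$ by the exponential star product
$\star_{z\Lambda}$ of a bilinear form $\Lambda$, as in deformation
quantization \cite{BFFLS}. To go beyond polynomials one has to complete
$\Sym^\bullet(V)$, and so one wants a topology which is as coarse as
continuity of the product permits.

The basic result is due to Waldmann \cite{W}. For a locally convex space
$V$, a continuous form $\Lambda$ and $R\ge\frac12$, the star product is
continuous for the seminorms
\begin{equation}\label{eq:pR}
  p_R(a)=\sum_{n=0}^\infty n!^R\,p^n(a_n),
\end{equation}
where $p^n$ is the $n$-th projective tensor power of a continuous seminorm
$p$. We call this the \emph{projective $R$-topology}. The exponent $\frac12$
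is sharp already in two dimensions, so the room for improvement lies in the
tensor seminorm. Sch\"otz and Waldmann \cite{SW} replaced it by the Hilbert
tensor seminorm when $V$ is \emph{hilbertizable}, i.e.\ when Hilbert
seminorms define its topology. They showed that the resulting topology is
the coarsest one for which all the star products and the evaluation at zero
are continuous, and that it is the projective one if $V$ is nuclear.
Injective versions of \eqref{eq:pR} were studied by Heins \cite{H} in
connection with holomorphic functions. The survey \cite[Sect.~2]{W2} points
out that it is unclear in general how to characterize an optimal topology.
To our knowledge, \cite{W} has remained the best result for general $V$.

In this paper we remove the Hilbert space hypothesis from both parts of
\cite{SW}, the construction and the question of optimality. Following
\cite{SW}, we call a locally convex topology on $\Sym^\bullet(V)$
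\emph{admissible} if the evaluation at zero and the star products of all
continuous bilinear forms are continuous.

The first main result, Theorem~\ref{thm:balanced}, strengthens the
continuity theorem of \cite{W}. We define a new tensor seminorm for which
the star product is continuous, converges absolutely and is entire in $z$,
for every $V$ and every $R\ge\frac12$. The resulting topology induces the
given one on $V$, and it is \emph{strictly coarser than the projective
$R$-topology for every space which is not nuclear}. For hilbertizable $V$
and $R=\frac12$ it is the topology of \cite{SW}. Hence the topology of
\cite{W} with $R=\frac12$ is optimal precisely for the nuclear spaces.

One would like to go further and find the coarsest admissible topology for
every $V$. The second main result shows that this is impossible and
identifies the obstruction. By Theorem~\ref{thm:normed}, \emph{a normed
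space has a coarsest admissible topology iff each of its bounded bilinear
forms factors through a Hilbert space}. By Theorem~\ref{thm:stable}, an
arbitrary locally convex space $V$ has this factorization property iff
$V\times\ell^2$ has a coarsest admissible topology. Sufficiency follows from
the argument of \cite{SW}, and the new part is necessity. From a single form
which does not factor we build two admissible topologies which have no
admissible topology below both of them. The conflict appears in tensor
degree four.

The proofs use random tensors of small injective norm. This is a standard
device, and Aubrun and M\"uller-Hermes \cite{AM} use it in a related way to
recover Hilbert space factorization norms from tensor powers of an operator.
That tensor powers of order higher than two detect nuclearity goes back to
John \cite{J}.

Two questions are left open:
\begin{itemize}
\item We do not know whether the factor $\ell^2$ can be omitted for
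  non-normable spaces. Our proof for normed spaces compares all forms with
  an extremal one, and this needs a single norm.
\item We discuss optimality only for real, ungraded spaces. The continuity
  statement of Theorem~\ref{thm:balanced} holds in the full generality of
  \cite{W}, see Remark~\ref{rem:graded}, but we do not determine the optimal
  topologies for odd generators.
\end{itemize}

The paper is organized as follows. Section~\ref{sec:prelim} reduces
continuity of the star product to an estimate for contractions. In
Section~\ref{sec:balanced} we construct the new topology and compare it with
the projective one. Section~\ref{sec:networks} produces pairs of
incompatible admissible topologies. In Section~\ref{sec:coarsest} we apply
this to characterize the existence of a coarsest topology, and we discuss
examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a real Hausdorff locally convex space, and a \emph{form}
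is a jointly continuous real bilinear form on $V$.

\subsection{The Star Product and Admissible Topologies}

We view $\Sym^n(V)\subseteq V^{\otimes n}$ as the image of the symmetrizer
$\Symm$. The components of $a\in\Sym^\bullet(V)$ are denoted by $a_n$, and
$\delta(a)=a_0$ is the evaluation at zero. For a form $\Lambda$ and
$k\le n,m$, the $k$-fold contraction is the bilinear map
\[
  \Lambda_k(v_1\otimes\dots\otimes v_n,\,w_1\otimes\dots\otimes w_m)
  =\prod_{j=1}^k\Lambda(v_{n+1-j},w_j)\;
  v_1\otimes\dots\otimes v_{n-k}\otimes w_{k+1}\otimes\dots\otimes w_m .
\]
For $a\in\Sym^n(V)$ and $b\in\Sym^m(V)$, the associative star product of
\cite[Sect.~2]{W} reads
\begin{equation}\label{eq:star}
  a\star_{z\Lambda}b=\sum_k z^kC_k(a,b),\qquad
  C_k(a,b)=k!\binom nk\binom mk\,\Symm\Lambda_k(a,b).
\end{equation}
For complex $z$ one passes to the complexification. In particular,
\begin{equation}\label{eq:delta}
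  \delta(a\star_\Lambda b)=\sum_n n!\,\Lambda_n(a_n,b_n)
  \qquad\text{for all } a,b\in\Sym^\bullet(V).
\end{equation}

\begin{definition}
A locally convex topology on $\Sym^\bullet(V)$ is admissible if $\delta$ is
continuous and $\star_\Lambda$ is jointly continuous for every form
$\Lambda$.
\end{definition}

For a linear map $X\colon\RR^d\to V$ we write $x_i=Xe_i$, and for two such
maps we set
\[
  \Lambda[X,Y]=\bigl(\Lambda(x_i,y_j)\bigr)_{i,j}.
\]
If $q$ is a seminorm and $\sum_iq(x_i)^2\le1$, we call $X$ a
\emph{$q$-frame} of length $d$. The Euclidean norm of vectors, matrices and
tensors is $\norm{\cdot}_2$. For a matrix $A$ we denote the singular values
by $s_1(A)\ge s_2(A)\ge\dots$, the operator norm by $\norm A$, and the trace
norm by $\norm A_1$. We also write $\abs A=(A^*A)^{1/2}$.

\subsection{Contractive Systems of Seminorms}

The estimate of \cite[Sect.~3.2]{W} needs only one property of the
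projective seminorms, which we now isolate.

\begin{definition}
A contractive system is an upward directed set of sequences
$\alpha=(\alpha^n)_{n\ge0}$, where $\alpha^n$ is a permutation invariant
seminorm on $V^{\otimes n}$ and $\alpha^0=\abs\cdot$, with the following
property. For every member $\alpha$ and every form $\Lambda$ there is a
member $\beta$ such that
\begin{equation}\label{eq:contractive}
  \alpha^{n+m-2k}\bigl(\Lambda_k(a,b)\bigr)\le\beta^n(a)\beta^m(b)
\end{equation}
for all $a\in V^{\otimes n}$, $b\in V^{\otimes m}$ and $0\le k\le n,m$. The
$R$-topology of the system is the topology on $\Sym^\bullet(V)$ given by the
seminorms $\alpha_{R,c}(a)=\sum_nc^nn!^R\alpha^n(a_n)$ with $c\ge1$.
\end{definition}

\begin{lemma}\label{lem:key}
For $R\ge\frac12$ the $R$-topology of a contractive system is admissible.
More precisely, if \eqref{eq:contractive} holds, $r\ge1$ and
$c'=2^{R+2}rc$, then
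\begin{equation}\label{eq:key}
  \sum_kr^k\alpha_{R,c}\bigl(C_k(a,b)\bigr)
  \le\beta_{R,c'}(a)\,\beta_{R,c'}(b).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $a$ and $b$ homogeneous of degrees $n$ and $m$. The
symmetrizer does not increase $\alpha$. Since $k!\le k!^{2R}$, we have
\begin{align*}
  (n+m-2k)!^R\,k!\binom nk\binom mk
  &\le2^{(R+1)(n+m)}\bigl((n-k)!\,k!\bigr)^R\bigl((m-k)!\,k!\bigr)^R\\
  &\le2^{(R+1)(n+m)}\,n!^R\,m!^R .
\end{align*}
There are at most $2^{n+m}$ values of $k$, and $r^k\le r^{n+m}$ for each of
them. This gives \eqref{eq:key}. Finally, $\abs\delta\le\alpha_{R,1}$.
\end{proof}

\subsection{Random Tensors}

For $u\in(\RR^N)^{\otimes k}$ let
$\norm u_\eps=\sup\abs{\ip{u,\xi_1\otimes\dots\otimes\xi_k}}$, with the
supremum over unit vectors, be the injective norm. We need the following
standard estimate.

\begin{lemma}\label{lem:random}
Let $u$ be uniformly distributed on the unit sphere of a $D$-dimensional
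subspace of a Euclidean space $H$. Let $\Phi$ be a $k$-linear map of norm at
most $1$ from a product of normed spaces of dimension $m$ into $H$. Then
\[
  \EE\sup_{\norm{b_i}\le1}\ip{u,\Phi(b_1,\dots,b_k)}^2\le\kappa_k\,m/D,
\]
where $\kappa_k$ depends only on $k$. In particular, if $u$ is uniformly
distributed on the unit sphere of $\Sym^k(\RR^N)$, then
\begin{equation}\label{eq:inj}
  \EE\norm u_\eps^2\le k!\,\kappa_k\,N^{1-k}.
\end{equation}
\end{lemma}

\begin{proof}
For a fixed vector $w$ of norm at most $1$, the probability of
$\abs{\ip{u,w}}>t$ is at most $2e^{-Dt^2/2}$, see \cite[Lecture~2]{B}. Each
unit ball has a $\frac12$-net with at most $5^m$ points, and the supremum of
$\abs{\ip{u,\Phi}}$ is at most $2^k$ times its maximum over the nets. A
union bound and integration over $t$ give the claim. For \eqref{eq:inj} use
$\dim\Sym^k(\RR^N)\ge N^k/k!$.
\end{proof}

\section{A Coarser Topology for the Weyl Algebra}\label{sec:balanced}

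\subsection{The Balanced Seminorms}

Let $p$ be a seminorm on $V$. Linear maps $X\colon\RR^N\to V$ and
$T\colon V\to H$, with $H$ a Hilbert space, are called
\emph{$p$-contractions} if $p(X\xi)\le\norm\xi_2$ and $\norm{Tv}\le p(v)$,
respectively. The idea is to let each tensor factor carry the square root of
any matrix with which it may later be contracted.

\begin{definition}
For $p$-contractions $X_k\colon\RR^{N_k}\to V$ and
$u\in\RR^{N_1}\otimes\dots\otimes\RR^{N_n}$ put
\[
  [X_1,\dots,X_n;u]_p=\sup\,
  \bigl\lVert\bigl(\abs{T_1X_1}^{1/2}\otimes\dots\otimes
  \abs{T_nX_n}^{1/2}\bigr)u\bigr\rVert_2 ,
\]
where the $T_k$ run through all $p$-contractions into Hilbert spaces. The
balanced seminorm of $a\in V^{\otimes n}$ is
\[
  \sigma_p^n(a)=\inf\Bigl\{\sum\nolimits_j[X^j_1,\dots,X^j_n;u^j]_p
  \;\Big|\;a=\sum\nolimits_j(X^j_1\otimes\dots\otimes X^j_n)u^j\Bigr\},
\]
where the sums are finite. We set $\sigma_p^0=\abs\cdot$.
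\end{definition}

Clearly $\sigma_p^n$ is a permutation invariant seminorm, and
$\sigma_{cp}^n=c^n\sigma_p^n$. For a Hilbert seminorm $h$ we denote the
Hilbert tensor seminorm on $V^{\otimes n}$ by $h_2^n$.

\begin{lemma}\label{lem:sigma}
Let $a\in V^{\otimes n}$ and $b\in V^{\otimes m}$.
\begin{enumerate}[i.)]
\item For $p$-contractions $T_k$ one has
  $\norm{(T_1\otimes\dots\otimes T_n)a}\le\sigma_p^n(a)\le p^n(a)$. In
  particular, $\sigma_p^1=p$.
\item If $A_k\colon V\to W$ are linear maps with $q(A_kv)\le p(v)$, then
  $\sigma_q^n((A_1\otimes\dots\otimes A_n)a)\le\sigma_p^n(a)$.
\item If $h$ is a Hilbert seminorm, then $\sigma_h^n=h_2^n$.
\item If $\abs{\Lambda(v,w)}\le p(v)p(w)$, then
  $\sigma_p^{n+m-2k}(\Lambda_k(a,b))\le\sigma_p^n(a)\sigma_p^m(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\abs{T_kX_k}^{1/2}$ have norm at most $1$. By polar
decomposition this gives
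\[
  \norm{(T_1X_1\otimes\dots\otimes T_nX_n)u}
  \le[X_1,\dots,X_n;u]_p\le\norm u_2 .
\]
The first inequality yields the lower bound in i.), and the second, with all
$N_k=1$, yields the upper bound. For ii.) note that $A_kX_k$ is a
$q$-contraction, and that $TA_k$ is a $p$-contraction whenever $T$ is a
$q$-contraction. For iii.), the inequality $h_2^n\le\sigma_h^n$ follows
from i.). Conversely, we can write $a=a'+X^{\otimes n}u$ with $h^n(a')=0$
and $h$-orthonormal $x_i$. Then $\sigma_h^n(a)\le\norm u_2=h_2^n(a)$.

For iv.) let $X$ and $Y$ be $p$-contractions and $A=\Lambda[X,Y]$. The map
$Tv=(\Lambda(x_i,v))_i$ is a $p$-contraction with $A=TY$. In the same way,
$A^{\mathrm T}=T'X$ for a $p$-contraction $T'$. The singular value
decomposition gives
\begin{equation}\label{eq:split}
  A=\bigl(\abs{T'X}^{1/2}\bigr)^{\mathrm T}\,W\,\abs{TY}^{1/2}
  \qquad\text{with }\norm W\le1 .
\end{equation}
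Now let $a=(X_1\otimes\dots\otimes X_n)u$ and
$b=(Y_1\otimes\dots\otimes Y_m)u'$. Then
\[
  \Lambda_k(a,b)=(X_1\otimes\dots\otimes X_{n-k}\otimes
  Y_{k+1}\otimes\dots\otimes Y_m)u'',
\]
where $u''$ is the contraction of $u$ and $u'$ along $k$ such matrices $A$.
Apply operators $\abs{T_jX_j}^{1/2}$ and $\abs{T'_jY_j}^{1/2}$ to the
factors of $u''$, and split each matrix $A$ by \eqref{eq:split}. By the
Cauchy--Schwarz inequality the result has Euclidean norm at most
$[X_1,\dots,X_n;u]_p\,[Y_1,\dots,Y_m;u']_p$. The general case follows by
bilinearity.
\end{proof}

Thus the $\sigma_p$, with $p$ continuous, form a contractive system. We call
its $R$-topology the \emph{balanced $R$-topology}.

\subsection{Comparison with the Projective Topology}

\begin{lemma}\label{lem:nuclear}
Suppose that for every continuous seminorm $p$ there is a continuous
seminorm $q$ with $p^4\le\sigma_q^4$ on $\Sym^4(V)$. Then $V$ is nuclear.
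\end{lemma}

\begin{proof}
Fix such $p$ and $q$, and let $T\colon V\to H$ be a $p$-contraction. Suppose
that $x_1,\dots,x_N$ satisfy $q(x_i)\le1$, and that each $Tx_i$ has distance
greater than $t$ from the span of its predecessors. Let $f_1,\dots,f_N$ be
the Gram--Schmidt orthonormalization of the $Tx_i$. Then the matrix
$B=(\ip{f_i,Tx_j})$ is triangular with diagonal entries greater than $t$.
So all eigenvalues of $B^{\otimes4}$ on $\Sym^4(\RR^N)$ exceed $t^4$, and a
uniformly distributed unit vector $u\in\Sym^4(\RR^N)$ satisfies
\[
  t^4\le\EE\ip{u,B^{\otimes4}u}
  \le\EE\bigl(\norm u_\eps\,p^4(X^{\otimes4}u)\bigr)
  \le\EE\bigl(\norm u_\eps\,\sigma_q^4(X^{\otimes4}u)\bigr).
\]
The map $\tilde X=N^{-1/2}X$ is a $q$-frame and hence a $q$-contraction. For
$q$-contractions $T_k$ the matrices $A_k=\abs{T_k\tilde X}$ have
$\norm{A_k}_2\le1$. Diagonalizing them, we get
\[
  \bigl\lVert(A_1^{1/2}\otimes\dots\otimes A_4^{1/2})u\bigr\rVert_2^2
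  \le\norm{(A_1\otimes\dots\otimes A_4)u}_2\le\norm u_\eps .
\]
Hence $\sigma_q^4(X^{\otimes4}u)\le N^2\norm u_\eps^{1/2}$. By
\eqref{eq:inj} we obtain $t^4\le N^2\,\EE\norm u_\eps^{3/2}\le KN^{-1/4}$.
Here and below $K$ denotes universal constants.

If $t$ is larger than this bound allows, a greedy choice of the $x_i$ stops
after fewer than $N$ steps. So there are subspaces $G_N\subseteq H$ with
$\dim G_N<N$ and
\[
  \operatorname{dist}(Tv,G_N)\le KN^{-1/16}q(v)\qquad\text{for all }v\in V.
\]
Let $P_j$ be the orthogonal projection onto $G_1+G_2+G_4+\dots+G_{2^j}$, so
that $P_0=0$, and put $Q_j=P_{j+1}-P_j$. Then $Q_j$ has rank less than
$2^{j+1}$, we have $\norm{Q_jTv}\le K2^{-j/16}q(v)$, and $Tv=\sum_jQ_jTv$.
Consequently $T=DT'$ with
\[
  D=\sum_{j\ge0}2^{-j/32}Q_j
  \qquad\text{and}\qquad
  T'=\sum_{j\ge0}2^{j/32}Q_jT .
\]
Here $\norm{T'v}\le Kq(v)$, and $D$ has Schatten $33$-norm at most $K$. We
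repeat this step with $T'$, seventeen times in all, and use H\"older's
inequality for Schatten norms. This gives a continuous seminorm $q'\ge p$,
depending only on $p$, such that every $p$-contraction factors as $T=DT'$
with $\norm D_2\le K$ and a $q'$-contraction $T'$.

Apply this to a $p$-contraction
$T=(\varphi_1,\dots,\varphi_m)\colon V\to\RR^m$. The norm of $\varphi_i$ in
the dual space $(V,q')'$ is at most $\norm{D^*e_i}_2$, so the squares of
these norms sum to at most $K^2$. This says that the inclusion
$(V,p)'\to(V,q')'$ is $2$-summing. A product of two $2$-summing maps between
Banach spaces is nuclear. Hence for every $p$ there is a continuous
$q''\ge p$ such that $(V,p)'\to(V,q'')'$ is nuclear, and this is equivalent
to the nuclearity of $V$, see \cite[Sect.~4.1]{Pie}.
\end{proof}

We arrive at the first main result.

\begin{theorem}\label{thm:balanced}
Let $V$ be a real Hausdorff locally convex space and let $R\ge\frac12$.
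\begin{enumerate}[i.)]
\item The balanced $R$-topology is admissible and Hausdorff, induces the
  given topology on $V$, and is functorial with respect to continuous linear
  maps. It is metrizable if $V$ is.
\item For every form $\Lambda$ and all $a,b$ in the completion, the series
  $a\star_{z\Lambda}b=\sum_kz^kC_k(a,b)$ converges absolutely and is entire
  in $z$.
\item The balanced $R$-topology is coarser than the projective $R$-topology.
  It is strictly coarser iff $V$ is not nuclear.
\item If $V$ is hilbertizable, the balanced $\frac12$-topology is given by
  the seminorms
  \begin{equation}\label{eq:fock}
    \norm a_h=\Bigl(\sum\nolimits_nn!\,h_2^n(a_n)^2\Bigr)^{1/2}
  \end{equation}
  of \cite{SW}, where $h$ runs through the continuous Hilbert seminorms.
\end{enumerate}
\end{theorem}

\begin{proof}
Part i.) follows from Lemmas~\ref{lem:key} and~\ref{lem:sigma}. For the
Hausdorff property, note that products of continuous linear functionals
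separate the points of $V^{\otimes n}$. Each $C_k$ extends continuously to
the completion, where \eqref{eq:key} stays valid for every $r$. This gives
ii.). Part iv.) follows from Lemma~\ref{lem:sigma}, iii.), since rescaling
$h$ absorbs both the constants $c$ and the difference between
$\ell^1$-sums and $\ell^2$-sums.

The first statement of iii.) is the inequality $\sigma_p^n\le p^n$. If the
two topologies agree, they agree on $\Sym^4(V)$, and $V$ is nuclear by
Lemma~\ref{lem:nuclear}. Conversely, let $V$ be nuclear. Then every
continuous seminorm $p$ is dominated by a continuous Hilbert seminorm $h$
for which all finite $h$-orthonormal families are $p$-frames. Expanding in
such a family and using the Cauchy--Schwarz inequality, we get
$p^n\le h_2^n=\sigma_h^n$. This last direction is contained in
\cite[Sect.~4.2]{SW}.
\end{proof}

\begin{remark}\label{rem:graded}
The continuity and convergence statements also hold for the complex and
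$\mathbb Z_2$-graded spaces of \cite{W}. Over $\mathbb C$ one uses complex
Hilbert spaces, and \eqref{eq:split} remains true as written. In the graded
case one uses seminorms $p$ for which both parity projections are
contractions. A permutation with Koszul signs acts as an ordinary
permutation composed with a signed sum of $2^n$ tensor products of parity
projections. So the graded symmetrizer increases $\sigma_p^n$ at most by a
factor $2^n$, by Lemma~\ref{lem:sigma}, ii.). Formula \eqref{eq:star} is
unchanged, and \eqref{eq:key} holds with $2c'$ in place of $c'$.
\end{remark}

\section{Incompatible Admissible Topologies}\label{sec:networks}

Suppose that $X$ and $Y$ are frames and that $\sum_{i,j}U_{ij}\Theta(x_i,y_j)$
is large for a form $\Theta$ and an orthogonal matrix $U$. We shall attach
labels $u_i$ to the vectors $x_i$, chosen so that contractions can hardly
turn one label into another. Contracting $\sum_ix_i\otimes u_i$ with itself
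then produces essentially only the harmless diagonal sum
$\sum_i\Lambda(x_i,x_i)$. The same holds for the $y_j$ with labels rotated
by $U$. The contraction of the first tensor with the second, however, is
large.

\subsection{Generic Tensors and Networks}

\begin{definition}
An orthonormal family $u_1,\dots,u_d\in\Sym^3(\RR^N)$ is generic if
\begin{equation}\label{eq:generic}
  \norm{u_i}_\eps\le d^{-3}N^{-3/4}
  \qquad\text{and}\qquad
  \abs{\ip{u_i,(A_1\otimes A_2\otimes A_3)u_j}}\le d^{-1}
\end{equation}
for all $i$, all $j\ne i$, and all matrices $A_k$ with $\norm{A_k}\le1$.
\end{definition}

\begin{lemma}\label{lem:generic}
For every $d$ there is a number $N(d)$ with the following property. If
$N\ge N(d)$ and $U$ is an orthogonal $d\times d$ matrix, then there is a
generic family $u_1,\dots,u_d\in\Sym^3(\RR^N)$ such that the family
$u'_j=\sum_iU_{ij}u_i$ is generic as well.
\end{lemma}

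\begin{proof}
Choose the orthonormal family at random with respect to the rotation
invariant measure. By \eqref{eq:inj}, $\EE\norm{u_i}_\eps^2=O(N^{-2})$.
Given $u_j$, the tensor $u_i$ is uniformly distributed on the unit sphere of
$u_j^\perp$. We apply Lemma~\ref{lem:random} with $m=N^2$ to
$\Phi(A_1,A_2,A_3)=(A_1\otimes A_2\otimes A_3)u_j$. It shows that the
supremum over the $A_k$ in \eqref{eq:generic} has mean square $O(N^{-1})$.
By Markov's inequality the family is generic with probability tending to $1$
as $N\to\infty$. The family $(u'_j)$ has the same distribution, whatever $U$
is.
\end{proof}

For the rest of this section we fix positive integers $d_\ell$ and $N_\ell$,
for $\ell\ge1$, with
\begin{equation}\label{eq:growth}
  N_\ell\ge N(d_\ell)
  \qquad\text{and}\qquad
  N_\ell\ge\ell\,(d_\ell+N_1+\dots+N_{\ell-1}).
\end{equation}
Let $u_{\ell,1},\dots,u_{\ell,d_\ell}\in\Sym^3(\RR^{N_\ell})$ be generic
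families. We refer to tensor factors as \emph{legs} and consider two kinds
of \emph{vertices}. A \emph{simple vertex} is the tensor $1\in\RR$, with one
leg of type $0$. A \emph{vertex of level $\ell$} is the tensor
\[
  \frac12\sum_{i=1}^{d_\ell}e_i\otimes u_{\ell,i}
  \in\RR^{d_\ell}\otimes(\RR^{N_\ell})^{\otimes3},
\]
with one leg of type $0$ and three legs of type $\ell$. A matrix $A$ joining
two legs is \emph{allowed} in the following cases, where $s$ and $t$ stand
for some non-negative vectors of Euclidean norm at most $1$:
\begin{enumerate}[(a)]
\item Both legs have type $0$, and $\abs{A_{ij}}\le s_it_j$.
\item The legs have types $0$ and $\ell\ge1$, and the $i$-th row of $A$ has
  Euclidean norm at most $s_iN_\ell^{1/4}$. For types $\ell$ and $0$ we
  require the same of the columns.
\item Both legs have type $\ell\ge1$, and $\norm A\le1$.
\item The legs have different positive types, and $A=0$.
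\end{enumerate}
A \emph{network} is a tensor obtained as follows. Take finitely many
vertices, with repetitions permitted. Contract some disjoint pairs of legs
along allowed matrices, where the two legs of each pair belong to
\emph{different} vertices. Finally, put the remaining free legs in any
order. The empty network is the number $1$.

\begin{lemma}\label{lem:network}
A network without free legs is a number of absolute value at most $1$.
\end{lemma}

\begin{proof}
We may assume that case (d) does not occur. Each vertex $v$ has exactly one
leg of type $0$, and the matrix at this leg provides a weight vector $s^v$
with $\norm{s^v}_2\le1$. Expanding these legs in the standard bases, we
bound the absolute value of the network by
\begin{equation}\label{eq:expand}
  2^{-r}\sum_{(i_v)}\abs{W}\prod_vs^v_{i_v}.
\end{equation}
Here $r$ is the number of non-simple vertices, and $W$, which depends on the
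indices, is a complete contraction of the tensors $u_{\ell,i_v}$ sitting at
these vertices. In $W$, each leg is either evaluated on a vector of norm at
most $N_\ell^{1/4}$, or joined to a leg of another such tensor by a matrix
of norm at most $1$.

We call a non-simple vertex \emph{open} if at least one of its three legs is
evaluated on a vector. We call it \emph{paired} if all three legs are joined
to the same vertex, and \emph{branching} otherwise. Below, $d$ and $N$ refer
to the level of the vertex under discussion. Paired vertices come in pairs
$v,v'$. By \eqref{eq:generic} and the symmetry of the tensors, such a pair
contributes to $W$ a factor of absolute value at most
$\delta_{i_vi_{v'}}+d^{-1}$.

For the other vertices we use that, for a unit vector $\xi$,
\begin{equation}\label{eq:flat}
  \norm{u_{\ell,i}(\xi,\cdot,\cdot)}_2\le N^{1/2}\norm{u_{\ell,i}}_\eps .
\end{equation}
After the evaluation of one, two or three legs, the tensor at an open vertex
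therefore has Euclidean norm at most $N^{3/4}\norm{u_{\ell,i}}_\eps$,
$N^{1/2}\norm{u_{\ell,i}}_\eps$ or $N^{3/4}\norm{u_{\ell,i}}_\eps$,
respectively. All three numbers are at most $d^{-3}$.

Now choose a linear order of the open and branching vertices. View the
tensor at each of them as an operator from the legs joined to earlier
vertices to the legs joined to later ones. The contribution of these
vertices to $W$ is a composition of these operators, tensored with
identities, and of the joining matrices. It is thus bounded by the product
of their operator norms. For an open vertex this norm is at most $d^{-3}$.
For a branching vertex it is always at most $1$. By \eqref{eq:flat} it is at
most $d^{-3}$ if the vertex has both an earlier and a later neighbour. A
branching vertex has at least two distinct neighbours, so this happens for
at least one third of all linear orders. Taking the geometric mean of our
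bounds over all orders, we obtain a factor $d^{-1}$ for each open or
branching vertex.

With this bound for $\abs W$, the sum \eqref{eq:expand} factorizes. A simple
vertex contributes at most $1$. An open or branching vertex contributes at
most $\frac12\sum_is_i/d\le1$. A pair contributes at most
$\frac14\sum_{i,j}s_it_j(\delta_{ij}+d^{-1})\le\frac12$.
\end{proof}

\subsection{The Topology of a Tame Sequence}

We now map networks into the tensor powers of $V$. A sequence of subspaces
$Z_\ell\subseteq\RR^{2N_\ell}$ is called \emph{large} if
$\operatorname{codim}Z_\ell/N_\ell\to0$.

\begin{definition}
A sequence of linear maps $E_\ell\colon\RR^{2N_\ell}\to V$ is tame if for
every form $\Lambda$ there are a continuous seminorm $q$, a constant $C$ and
a large sequence $(Z_\ell)$ such that
\begin{align*}
  \abs{\Lambda(E_\ell\xi,E_\ell\zeta)}&\le C\norm\xi_2\norm\zeta_2,\\
  \abs{\Lambda(E_\ell\xi,v)},\ \abs{\Lambda(v,E_\ell\xi)}
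  &\le N_\ell^{1/4}\norm\xi_2\,q(v)
\end{align*}
for all $\ell$, all $\xi,\zeta\in Z_\ell$ and all $v\in V$.
\end{definition}

Fix a tame sequence $(E_\ell)$. A \emph{constraint} $\con=(q,c,(Z_\ell))$
consists of a continuous seminorm $q$, a number $c\in(0,1]$ and a large
sequence $(Z_\ell)$. A \emph{$\con$-map} for a leg of type $0$ is a
$q$-frame of the appropriate length. A $\con$-map for a leg of type
$\ell\ge1$ is a map $E_\ell J$, where $J\colon\RR^{N_\ell}\to Z_\ell$ is
linear and $\norm J\le c$. Let $\alpha_\con^n$ be the Minkowski functional
of the absolutely convex hull of all tensors
\begin{equation}\label{eq:dressed}
  (L_1\otimes\dots\otimes L_n)w\in V^{\otimes n},
\end{equation}
where $w$ is a network with $n$ free legs and $L_k$ is a $\con$-map for its
$k$-th leg.

\begin{lemma}\label{lem:tame}
The sequences $\alpha_\con$ form a contractive system.
\end{lemma}

\begin{proof}
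Networks of simple vertices show that $\alpha_\con^n\le q^n$, so
$\alpha_\con^n$ is finite. It is permutation invariant, and
$\alpha_\con^0=\abs\cdot$ by Lemma~\ref{lem:network}. Increasing $q$,
decreasing $c$ or shrinking the $Z_\ell$ increases $\alpha_\con$. Since the
intersection of two large sequences is large, the system is directed.

Given $\con$ and a form $\Lambda$, we strengthen $\con$ to a constraint
$\con'=(q',c',(Z'_\ell))$ such that
\begin{itemize}
\item $\abs{\Lambda(v,w)}\le q'(v)q'(w)$ for all $v,w\in V$,
\item the tameness estimates for $\Lambda$ hold with $q'$ and $(Z'_\ell)$,
  and $Cc'^2\le1$,
\item $\Lambda(E_\ell\xi,E_k\zeta)=0=\Lambda(E_k\zeta,E_\ell\xi)$ for
  $k<\ell$, $\xi\in Z'_\ell$ and $\zeta\in\RR^{2N_k}$.
\end{itemize}
By \eqref{eq:growth} the last requirement costs codimension at most
$4N_\ell/\ell$, so $(Z'_\ell)$ can be chosen large. Now $\Lambda[L,L']$ is an
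allowed matrix for any two $\con'$-maps $L$ and $L'$. Applying $\Lambda_k$
to two tensors \eqref{eq:dressed} joins legs of the first network to legs of
the second, hence legs of different vertices. The result is again a tensor
\eqref{eq:dressed} for $\con'$, and therefore for $\con$. This proves
\eqref{eq:contractive} with $\beta=\alpha_{\con'}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Assume \eqref{eq:growth}. Let $\Theta$ be a form, and let $(E_\ell)$ and
$(F_\ell)$ be tame sequences with
\[
  \Theta(E_\ell\xi,F_\ell\zeta)=\lambda_\ell\ip{\xi,\zeta},
  \qquad\lambda_\ell\ge0 .
\]
Let $U_\ell$ be orthogonal $d_\ell\times d_\ell$ matrices such that, for
every continuous seminorm $q$,
\begin{equation}\label{eq:blowup}
  \limsup_{\ell\to\infty}\;\lambda_\ell^3\,\sup_{X,Y}
  \sum_{i,j}(U_\ell)_{ij}\,\Theta(x_i,y_j)=\infty ,
\end{equation}
where $X$ and $Y$ run through the $q$-frames of length $d_\ell$. Then there
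are two admissible topologies on $\Sym^\bullet(V)$ such that no admissible
topology is coarser than both.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generic} we can choose generic families $(u_{\ell,i})$ and
$(u'_{\ell,j})$ with $\ip{u_{\ell,i},u'_{\ell,j}}=(U_\ell)_{ij}$. Let
$\alpha$ be the contractive system built from $(E_\ell)$ and the
$u_{\ell,i}$, and let $\alpha'$ be the one built from $(F_\ell)$ and the
$u'_{\ell,j}$. Their $\frac12$-topologies are admissible by
Lemma~\ref{lem:key}.

Suppose that some admissible topology is coarser than both. It has a
continuous seminorm $P$ with $\abs{\delta(a\star_\Theta b)}\le P(a)P(b)$.
Hence there are a constant $C$ and a constraint $\con=(q,c,(Z_\ell))$ with
\begin{equation}\label{eq:bounded}
  \abs{\delta(a\star_\Theta b)}\le C\,\alpha_\con^4(a)\,\alpha'^{\,4}_\con(b)
  \qquad\text{for all }a,b\in\Sym^4(V).
\end{equation}
Let $X$ and $Y$ be $q$-frames of length $d_\ell$. For all sufficiently large
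$\ell$, independently of $X$ and $Y$, we have
$\operatorname{codim}Z_\ell+d_\ell\le N_\ell$. So there is an isometry
$J\colon\RR^{N_\ell}\to Z_\ell$ with $\Theta(x_i,F_\ell J\xi)=0$ for all $i$
and $\xi$. Put
\[
  a=\Symm\sum_ix_i\otimes(E_\ell J)^{\otimes3}u_{\ell,i}
  \qquad\text{and}\qquad
  b=\Symm\sum_jy_j\otimes(F_\ell J)^{\otimes3}u'_{\ell,j}.
\]
Both are symmetrizations of images of a single vertex, so
$\alpha_\con^4(a)\le2c^{-3}$ and $\alpha'^{\,4}_\con(b)\le2c^{-3}$. By
\eqref{eq:delta}, $\delta(a\star_\Theta b)$ is the sum over the $24$ ways of
matching the legs of the two unsymmetrized tensors. By the choice of $J$,
only the six matchings which join $x_i$ to $y_j$ contribute. Therefore
\[
  \delta(a\star_\Theta b)
  =6\lambda_\ell^3\sum_{i,j}(U_\ell)_{ij}\,\Theta(x_i,y_j),
\]
and \eqref{eq:bounded} contradicts \eqref{eq:blowup}.
\end{proof}

\section{The Coarsest Admissible Topology}\label{sec:coarsest}

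\subsection{Hilbertian Forms}

A form $\Lambda$ is called \emph{Hilbertian} if
$\abs{\Lambda(v,w)}\le h(v)h(w)$ for some continuous Hilbert seminorm $h$.
For normed $V$ this means that the associated operator $V\to V'$ factors
through a Hilbert space. We use the criterion of Lindenstrauss and
Pe\l czy\'nski \cite{LP}, see \cite[Thm.~2.4]{Pis}: an operator $A$ between
normed spaces factors through a Hilbert space iff there is a constant $C$
with
\[
  \sum\nolimits_j\Bigl\lVert\sum\nolimits_iU_{ij}Ax_i\Bigr\rVert^2
  \le C^2\sum\nolimits_i\norm{x_i}^2
\]
for all finite families $(x_i)$ and all orthogonal matrices $U$. Applied to
the spaces $V/\ker q$, it shows that a form $\Lambda$ fails to be Hilbertian
iff
\begin{equation}\label{eq:LP}
  \sup\bigl\{\norm{\Lambda[X,Y]}_1\;\big|\;X,Y\text{ are $q$-frames}\bigr\}
  =\infty
\end{equation}
for every continuous seminorm $q$.

The next statement is the characterization of \cite[Sect.~3.1]{SW}, applied
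to $V$ with the topology of its continuous Hilbert seminorms. We include the
short proof.

\begin{proposition}\label{prop:hilbert}
The seminorms \eqref{eq:fock} are continuous for every admissible topology.
If every form on $V$ is Hilbertian, they define the coarsest admissible
topology.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the inner product belonging to $h$. Then
$\norm a_h^2=\delta(a\star_\Lambda a)$ by \eqref{eq:delta}, which proves the
first statement. If all forms are Hilbertian, the sequences $(h_2^n)_n$ form
a contractive system by Lemma~\ref{lem:sigma}, iii.) and iv.). Its
$\frac12$-topology is the one given by \eqref{eq:fock}.
\end{proof}

This topology is Hausdorff. If $V$ is not hilbertizable, it induces on $V$ a
topology strictly coarser than the given one. Combining the proposition with
Theorem~\ref{thm:balanced}, we get:

\begin{corollary}
The projective $\frac12$-topology is the coarsest admissible topology iff
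$V$ is nuclear.
\end{corollary}

\subsection{Normed Spaces}

In this subsection $V$ is an infinite-dimensional normed space, and frames
refer to its norm. Such a space need not contain uniformly complemented
Euclidean subspaces. We obtain tame sequences instead from forms which are
nearly extremal for the quantity
\[
  \mu(n)=\sup\bigl\{\,j\,s_j(\Lambda[X,Y])\;\big|\;
  j\le n,\ \norm\Lambda\le1,\ X,Y\text{ frames}\,\bigr\}.
\]
Since $\norm{\Lambda[X,Y]}_2\le1$, we have $j\,s_j\le\sqrt j$, and thus
$0<\mu(n)\le\sqrt n$.

\begin{lemma}\label{lem:extremal}
There is a constant $\gamma>0$ such that for infinitely many $n$ there are a
form $\Omega$ with $\norm\Omega\le1$ and frames $X,Y$ with
$n\,s_n(\Omega[X,Y])\ge\gamma\,\mu(n)$.
\end{lemma}

\begin{proof}
Suppose first that $\mu$ is unbounded. For any $n_0$ there are $n\le n_0$
and $\Omega,X,Y$ with $n\,s_n(\Omega[X,Y])\ge\mu(n_0)/2\ge\mu(n)/2$. This
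forces $n\ge\mu(n_0)^2/4$, so $n$ can be made arbitrarily large.

Now suppose that $\mu$ is bounded. By Dvoretzky's theorem for $V'$, see
\cite{MS}, there is for each $n$ a linear map $T\colon V\to\RR^n$ with
$\frac12\norm\xi_2\le\norm{T^*\xi}\le\norm\xi_2$. Hence $\norm T\le1$, and
$e_i=Tv_i$ for some vectors with $\norm{v_i}\le3$. For
$\Omega(v,w)=\ip{Tv,Tw}$ and the frame $x_i=v_i/(3\sqrt n)$ we get
$n\,s_n(\Omega[X,X])=\frac19$.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $X$ be a frame of length $d$, let $K\colon\RR^m\to\RR^d$ satisfy
$\norm K\le1$, and let $j\le n$. For every form with $\norm\Lambda\le1$
there is a subspace $Z\subseteq\RR^m$ of codimension at most $5j$ such that
\[
  \abs{\Lambda(XK\xi,XK\zeta)}\le\frac{\mu(n)}j
  \qquad\text{and}\qquad
  \abs{\Lambda(XK\xi,v)},\ \abs{\Lambda(v,XK\xi)}\le\frac{e\,\mu(n)}{\sqrt j}
\]
for all unit vectors $\xi,\zeta\in Z$ and $v\in V$.
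\end{lemma}

\begin{proof}
We have $s_j(K^{\mathrm T}\Lambda[X,X]K)\le\mu(n)/j$, so the first estimate
holds on a subspace of codimension less than $j$. Put
$t=e\,\mu(n)/\sqrt j$, and suppose that every subspace of codimension at
most $2j$ contains a unit vector $\xi$ with
$\norm{\Lambda(XK\xi,\cdot)}>t$. Then we can choose inductively orthonormal
vectors $\xi_1,\dots,\xi_j$ and unit vectors $v_1,\dots,v_j\in V$ with
\[
  \Lambda(XK\xi_i,v_i)>t
  \qquad\text{and}\qquad
  \Lambda(XK\xi_i,v_k)=0\quad\text{for }k<i .
\]
The vectors $y_k=v_k/\sqrt j$ form a frame $Y$. The triangular matrix
$(\Lambda(XK\xi_i,y_k))$ has determinant greater than
$(e\,\mu(n)/j)^j\ge\mu(n)^j/j!$. On the other hand, it is the product of a
matrix of norm at most $1$ with $\Lambda[X,Y]$. So its $i$-th singular value
is at most $\mu(n)/i$, and its determinant is at most $\mu(n)^j/j!$. This is
a contradiction. We apply the same argument to the transposed form and
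intersect the three subspaces.
\end{proof}

We can now prove the second main result.

\begin{theorem}\label{thm:normed}
For a real normed space $V$ the following statements are equivalent:
\begin{enumerate}[i.)]
\item There is a coarsest admissible topology on $\Sym^\bullet(V)$.
\item For any two admissible topologies there is an admissible topology
  which is coarser than both.
\item Every bounded bilinear form on $V$ is Hilbertian.
\end{enumerate}
In this case the coarsest admissible topology is given by \eqref{eq:fock}.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:hilbert} shows that iii.) implies i.), and i.)
trivially implies ii.). Suppose now that $\Lambda$ is a form which is not
Hilbertian. Then $V$ is infinite-dimensional, and we verify the hypotheses
of Proposition~\ref{prop:criterion}.

By \eqref{eq:LP} there are frames $X'_\ell,Y'_\ell$ of a common length
$d_\ell$ with $\norm{\Lambda[X'_\ell,Y'_\ell]}_1\ge2\cdot100^\ell$. Next we
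choose $n_\ell$, $\Omega_\ell$, $X_\ell$ and $Y_\ell$ as in
Lemma~\ref{lem:extremal}, with $n_\ell$ so large that the numbers
$N_\ell=\lfloor n_\ell/4\rfloor$ satisfy \eqref{eq:growth}. Note that
$4N_\ell\le n_\ell\le7N_\ell$. We abbreviate
\[
  \mu_\ell=\mu(n_\ell)
  \qquad\text{and}\qquad
  \beta_\ell=2^{-\ell-1}\gamma\,\mu_\ell/n_\ell .
\]

We first merge all these forms into one. Let $\theta_0,\theta_1,\dots$ be
independent and uniformly distributed on $\{0,1,2,3\}$, and consider the
bounded form
\[
  \Theta=\theta_0\Lambda+\sum_{\ell\ge1}2^{-\ell}\theta_\ell\,\Omega_\ell .
\]
We call $\ell$ \emph{good} if
\begin{equation}\label{eq:good}
  \norm{\Theta[X'_\ell,Y'_\ell]}_1\ge100^\ell
  \qquad\text{and}\qquad
  s_{2N_\ell}\bigl(\Theta[X_\ell,Y_\ell]\bigr)\ge\beta_\ell .
\end{equation}
If all other coefficients are fixed, the first inequality fails for at most
one value of $\theta_0$, by the triangle inequality. Likewise, the second
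fails for at most one value of $\theta_\ell$. Indeed, we have
$s_{4N-1}(A-B)\le s_{2N}(A)+s_{2N}(B)$ for any two matrices, while
\[
  s_{4N_\ell-1}\bigl(2^{-\ell}\Omega_\ell[X_\ell,Y_\ell]\bigr)
  \ge2^{-\ell}s_{n_\ell}\bigl(\Omega_\ell[X_\ell,Y_\ell]\bigr)\ge2\beta_\ell .
\]
So each $\ell$ is good with probability at least $\frac12$. By Fatou's lemma
we can fix the coefficients such that infinitely many $\ell$ are good.

Let $\ell$ be good. By \eqref{eq:good} and the singular value decomposition
there is an orthogonal matrix $U_\ell$ with
\[
  \sum\nolimits_{i,j}(U_\ell)_{ij}\,\Theta[X'_\ell,Y'_\ell]_{ij}\ge100^\ell .
\]
For the same reason there are matrices $K_\ell$ and $K'_\ell$, with
$2N_\ell$ columns and norm at most $1$, such that
$K_\ell^{\mathrm T}\Theta[X_\ell,Y_\ell]K'_\ell$ is $\beta_\ell$ times the
identity. We put
\[
  \rho_\ell=\Bigl(\frac{N_\ell}{\ell\,\mu_\ell}\Bigr)^{1/2},
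  \qquad E_\ell=\rho_\ell X_\ell K_\ell,
  \qquad F_\ell=\rho_\ell Y_\ell K'_\ell .
\]
Then $\Theta(E_\ell\xi,F_\ell\zeta)=\lambda_\ell\ip{\xi,\zeta}$ with
\[
  \lambda_\ell=\rho_\ell^2\beta_\ell
  =\frac{\gamma N_\ell}{2^{\ell+1}\ell\,n_\ell}
  \ge\frac{\gamma}{14}\,4^{-\ell}.
\]
If $\ell$ is not good, we put $E_\ell=F_\ell=0$ and $\lambda_\ell=0$, and we
choose $U_\ell$ arbitrarily. Every continuous seminorm is dominated by a
multiple of the norm, and $4^3<100$. Hence \eqref{eq:blowup} holds.

It remains to check tameness, and by scaling it suffices to consider a form
of norm at most $1$. For good $\ell$ we apply Lemma~\ref{lem:codim} with
$n=n_\ell$ and $j=\lceil N_\ell/\ell\rceil$. The resulting subspaces form a
large sequence, because $5j/N_\ell\to0$. Since $\rho_\ell^2\le j/\mu_\ell$,
the two bounds for $E_\ell$, and likewise for $F_\ell$, become
\[
  \frac{\rho_\ell^2\,\mu_\ell}{j}\le1
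  \qquad\text{and}\qquad
  \frac{e\,\rho_\ell\,\mu_\ell}{\sqrt j}
  \le e\sqrt{\mu_\ell}\le e\,n_\ell^{1/4}\le5N_\ell^{1/4}.
\]
Thus both sequences are tame, and Proposition~\ref{prop:criterion} shows
that ii.) fails.
\end{proof}

\subsection{Locally Convex Spaces}

For a general $V$, an additional Hilbert space factor provides the tame
sequences. Physically, this amounts to adjoining an independent free field.

\begin{theorem}\label{thm:stable}
For a real Hausdorff locally convex space $V$ the following statements are
equivalent:
\begin{enumerate}[i.)]
\item There is a coarsest admissible topology on
  $\Sym^\bullet(V\times\ell^2)$.
\item There is a coarsest admissible topology on $\Sym^\bullet(V\times H)$
  for every Hilbert space $H$, including $H=\{0\}$.
\item Every form on $V$ is Hilbertian.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume iii.). The mixed parts of a form on $V\times H$ are given by
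continuous linear maps $V\to H$. So every form on $V\times H$ is Hilbertian,
and ii.) follows from Proposition~\ref{prop:hilbert}. Clearly ii.) implies
i.).

Now let $\Lambda$ be a form on $V$ which is not Hilbertian, and define
\[
  \Theta\bigl((v,\xi),(w,\zeta)\bigr)=\Lambda(v,w)+\ip{\xi,\zeta}
\]
on $V\times\ell^2$. Choose a countable dense subset of the orthogonal group
in each dimension. Let $(U_\ell)$ be a sequence in which each of these
matrices occurs infinitely often, let $d_\ell$ be the size of $U_\ell$, and
choose $N_\ell$ according to \eqref{eq:growth}. Let $E_\ell=F_\ell$ be an
isometric embedding of $\RR^{2N_\ell}$ into $\{0\}\times\ell^2$. This
sequence is tame, with $Z_\ell=\RR^{2N_\ell}$, and we have $\lambda_\ell=1$.
Given a continuous seminorm $q$ and a number $M$, \eqref{eq:LP} provides
$q$-frames $X,Y$ in $V$ and an orthogonal matrix $U$ with
$\sum_{i,j}U_{ij}\Theta(x_i,y_j)>M$. By density we may assume that
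$U=U_\ell$ for infinitely many $\ell$. Thus \eqref{eq:blowup} holds, and
i.) fails by Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Examples}

\begin{example}
Every bounded bilinear form on $L^p$ with $2\le p<\infty$ is Hilbertian.
This is Kwapie\'n's theorem that operators from a space of type $2$ to a
space of cotype $2$ factor through a Hilbert space, see
\cite[Chap.~3]{Pis}. The same is true for $C(K)$ and $L^\infty$ by
Grothendieck's theorem, and for the self-adjoint part of a $C^*$-algebra by
its noncommutative version due to Pisier and Haagerup, see \cite{Pis2}. All
these spaces have a coarsest admissible topology.
\end{example}

\begin{example}
Let $1\le p<2$, with conjugate exponent $p'$. By interpolation, the Walsh
matrix $W_m$ of size $2^m$ has norm at most $2^{m/p'}$ as a map from
$\ell^p$ to $\ell^{p'}$. So the block diagonal matrix with blocks
$m^{-2}2^{-m/p'}W_m$ defines a bounded form $\Lambda$ on $\ell^p$. For the
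frame $x_i=2^{-m/2}e_i$ in the $m$-th block we get
\[
  \norm{\Lambda[X,X]}_1=m^{-2}\,2^{m(1/2-1/p')}\longrightarrow\infty ,
\]
so $\Lambda$ is not Hilbertian. Every infinite-dimensional $L^p$-space
contains a complemented copy of $\ell^p$. Hence such a space has a coarsest
admissible topology iff $p\ge2$.
\end{example}

Finally, for phase spaces the Hilbert space hypothesis of \cite{SW} turns
out to be necessary for optimality.

\begin{corollary}
Let $V$ be a real Banach space with a form $\Lambda$ for which
$v\mapsto\Lambda(v,\cdot)$ is an isomorphism onto a subspace of $V'$. Then
$\Sym^\bullet(V)$ has a coarsest admissible topology iff $V$ is isomorphic
to a Hilbert space. This applies to every strongly symplectic Banach space,
and to $V=E\times E'$ for every Banach space $E$.
\end{corollary}

\begin{proof}
If there is a coarsest admissible topology, then $\Lambda$ is Hilbertian by
Theorem~\ref{thm:normed}. Hence
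$\norm v\le C\norm{\Lambda(v,\cdot)}\le C'h(v)$ for a continuous Hilbert
seminorm $h$, which is therefore an equivalent norm. The converse is
Proposition~\ref{prop:hilbert}.
\end{proof}

\end{document}
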